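\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Homogeneity of the Helly space]{Homogeneity of the Helly space and of spaces of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine whether Keller's theorem on the homogeneity of infinite-dimensional
compact convex sets survives when metrizability is weakened to first countability.
For the spaces $P(K)$ of Radon probability measures it does. In fact, for every
compact $K$ the $G_\delta$-points of $P(K)$, if there are any, either form a
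finite-dimensional simplex or form a single orbit of the group of homeomorphisms of
$P(K)$. In particular, the Helly space of all nondecreasing functions from $[0,1]$
into $[0,1]$ is homogeneous.

For general convex sets it does not: the Helly space has an infinite-dimensional
closed convex subset none of whose countable powers is homogeneous. Both results
are proved in {\sf ZFC}. It follows from the first that the homogeneity of $P(K)$ for
all infinite first countable compact $K$ is independent of {\sf ZFC}.
\end{abstract}

\maketitle

\section{Introduction}

The topology of metrizable compact convex sets is described by two theorems of
Keller (\cite{keller}, see also \cite{klee, bp}). Every infinite-dimensional one is
homeomorphic to the Hilbert cube, and the Hilbert cube is homogeneous, that is, any
of its points can be sent to any other by a homeomorphism. So in infinite dimension the
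topology cannot tell an extreme point from the remaining ones. This applies to the space
$P(K)$ of Radon probability measures on an infinite compact metrizable $K$, taken
with the weak$^*$ topology. The surveys \cite{fedorchuk, plebanek-survey} describe
what is known about $P(K)$ for general $K$, and \cite{avm} is devoted to homogeneity.

Without metrizability the first theorem fails badly (\cite{fiber, selected}), and the
second meets an obvious obstacle: points may have different characters. For instance, the
$G_\delta$-points of the weak ball of a nonseparable Hilbert space are exactly the points
of its sphere. The problem of classifying the points of a nonmetrizable compact convex set
up to homeomorphisms of the set was taken up by Avil\'es and Kalenda in \cite{fiber}.
Their invariant, the fiber order, distinguishes many types of points in Hilbert balls and
in $P(K)$ for scattered $K$. As they note, it is trivial at every $G_\delta$-point,
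and so it says nothing about first countable spaces. There are also positive
results. Kalenda proved that $P(K)$ is homeomorphic to $P(K)\times[0,1]$ for
infinite scattered $K$ (\cite{kalenda}), and Avil\'es recently showed that the
nonseparable Hilbert ball is homeomorphic to its positive part and absorbs the Hilbert cube
(\cite{aviles}).

This leaves the question whether $G_\delta$-points can be told apart, and in
particular whether infinite-dimensional \emph{first countable} compact convex sets are homogeneous.
The natural test case is the Helly space $\He$ of all nondecreasing functions
$[0,1]\to[0,1]$ with the pointwise topology, a classical example of a first countable
nonmetrizable compact space. We have not traced a printed formulation of this
last case, and we know of no earlier answer to it. Our main result settles the question
for all spaces of measures.

\begin{theorem}\label{main}
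Let $K$ be a compact space such that the set of $G_\delta$-points of $P(K)$ is not a
finite-dimensional simplex. Suppose that $W\subseteq P(K)$ is open and convex, and that
$\mu,\nu\in W$ are $G_\delta$-points of $P(K)$. Then there is a homeomorphism $h$ of $P(K)$
which is the identity outside $W$ and satisfies $h(\mu)=\nu$.
\end{theorem}

The exception is necessary, since homeomorphisms preserve the set of $G_\delta$-points and
a simplex of positive finite dimension is not homogeneous. It does not occur if $K$ has
infinitely many $G_\delta$-points.

The available homeomorphisms of $P(K)$ are those which multiply each measure by a positive
continuous function and normalize it. They preserve supports, so they cannot move a Dirac
measure at all. The main step of the proof (Section 3) is an infinite composition of
multiplications which creates new mass in the limit and is nevertheless a homeomorphism.
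The idea of matching two functionals one direction at a time goes back to Keller's proof.
The closest earlier statement of this kind that we know is the theorem of Dijkstra and van Mill
that the $\ell_1$-norm and the supremum norm are topologically equivalent on $\R^\N$ (\cite{dvm}, see also
\cite[Section 1]{selected}). We use neither result, and our argument is self-contained.

\begin{corollary}\label{cor-first}
Let $K$ be an infinite compact space such that $P(K)$ has a $G_\delta$-point.
Then $P(K)$ is homogeneous if and only if it is first countable.
\end{corollary}

The Helly space is a space of measures on the split interval, so we obtain:

\begin{corollary}\label{cor-helly}
The Helly space is homogeneous. Moreover, any two points of a convex open set
$W\subseteq\He$ can be sent one to the other by a homeomorphism of $\He$ which is the identity outside $W$.
\end{corollary}

If first countability is assumed only of $K$, the answer depends on the axioms. This follows by
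combining Corollary \ref{cor-first} with results of Plebanek (\cite{plebanek}) and of Kunen and van Mill (\cite{kvm}).

\begin{corollary}\label{cor-ind}
The statement that $P(K)$ is homogeneous for every infinite first countable compact $K$
is independent of {\sf ZFC}.
\end{corollary}

Our second theorem shows that spaces of measures cannot be replaced by arbitrary convex sets in Corollary \ref{cor-first}.
It contrasts with the theorem of Dow and Pearl (\cite{dp}) that $X^\omega$ is homogeneous for every
zero-dimensional first countable $X$.

\begin{theorem}\label{counter}
There is an infinite-dimensional closed convex set $X\subseteq \He$ such that $X^n$ is not
homogeneous for any $1\leq n\leq\omega$. In particular, an infinite-dimensional first
countable compact convex set need not be homogeneous.
\end{theorem}

Two questions are not answered by our methods.

\begin{question}$ $
\begin{enumerate}
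\item Is every infinite-dimensional first countable Choquet simplex homogeneous?
\item For which $K$ is $P(K)$ homogeneous when it has no $G_\delta$-points?
\end{enumerate}
\end{question}

Regarding (1), Corollary \ref{cor-first} covers the simplices whose set of extreme points is closed. In a general
simplex we have no substitute for multiplication by continuous functions.

\section{Preliminaries}

\subsection{Notation and terminology}

Compact spaces are Hausdorff, and $\N=\{1,2,\dots\}$. We put $t^+=\max\{t,0\}$.
For a compact $K$, the cone of nonnegative Radon measures on $K$ is denoted by $M^+(K)$.
It always carries the weak$^*$ topology, in which it is locally compact, because the total variation norm is
continuous on it and the sets $\{\mu:\|\mu\|\leq r\}$ are compact. We write $\mu(f)$ for $\int f\,d\mu$,
$g\mu$ for the measure with density $g$ with respect to $\mu$, and $\pi_*\mu$ for the image of $\mu$ under a map $\pi$.

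Convex open sets form a base of $P(K)$. Each neighborhood of $\mu\in P(K)$ contains a set
\begin{equation}\label{nbhd}
\{\nu\in P(K): |\nu(f_j)|\leq\delta\ \text{ for } 1\leq j\leq r\},
\end{equation}
where $0<\delta<1$ and $f_j\in C(K)$ satisfy $\|f_j\|\leq1$ and $\mu(f_j)=0$.
For an open $W\subseteq P(K)$, let $\HH(W)$ be the group of homeomorphisms of $P(K)$ which
are the identity outside $W$. Each of them maps $W$ onto $W$.

Let $P_\delta(K)$ be the set of $G_\delta$-points of $P(K)$. By compactness, these are the points with a
countable local base. Equivalently, they are the measures which are determined in $P(K)$ by their values on
countably many continuous functions. Let $S(K)$ be the closure of the union of the supports of the
elements of $P_\delta(K)$. Thus an open $O\subseteq K$ meets $S(K)$ if and only if $\nu(O)>0$ for some
$\nu\in P_\delta(K)$.

\subsection{Measures which are $G_\delta$-points}

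We begin with two elementary facts.

\begin{lemma}\label{determined}
Let $\nu\in P_\delta(K)$ and $u\in C(K)$. There is a continuous map $\pi$ from $K$ onto a compact
metric space such that $u$ factors through $\pi$ and the following holds: if $\lambda,\sigma\in P(K)$,
$\lambda\leq C\nu$ for some constant $C$, and $\pi_*\sigma=\pi_*\lambda$, then $\sigma=\lambda$.

Consequently every such $\lambda$ belongs to $P_\delta(K)$, and $L_1(\nu)$ is separable.
\end{lemma}

\begin{proof}
Let $f_1,f_2,\ldots\in C(K)$ determine $\nu$, and let $\pi=(u,f_1,f_2,\dots)$, a map onto a compact subset
of $\R^\N$. The measure $\nu+(\sigma-\lambda)/C$ is a probability with the same image as $\nu$. So it equals $\nu$,
and $\sigma=\lambda$. It follows that $\lambda$ is determined by countably many continuous functions.

Finally let $A$ be a Borel set with $\nu(A)>0$, and let $g$ be the conditional expectation of $\chi_A$ given $\pi$.
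The probabilities $\chi_A\nu/\nu(A)$ and $g\nu/\nu(A)$ have the same image, so $\chi_A=g$ almost everywhere.
Hence $L_1(\nu)$ is isometric to the separable space $L_1(\pi_*\nu)$.
\end{proof}

\begin{lemma}\label{finite}
If $S(K)$ is finite and nonempty, then $P_\delta(K)$ is the simplex of all probabilities concentrated on $S(K)$.
\end{lemma}

\begin{proof}
One inclusion is clear. Each $x\in S(K)$ is an atom of an element of $P_\delta(K)$. By Lemma
\ref{determined} we have $\delta_x\in P_\delta(K)$, so $x$ is a $G_\delta$-point of $K$. Thus $S(K)$ is the zero set of some
$f\in C(K)$ with $f\geq0$. A probability concentrated on $S(K)$ is determined by its values on $f$ and on
finitely many further functions.
\end{proof}

\subsection{Nested systems of open sets}

The next lemma finds a measure which is determined by the masses it gives to a tree of open sets.
It will allow us to work with connected spaces $K$ as if they were zero-dimensional.

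\begin{lemma}\label{tree}
Suppose that an open set $O\subseteq K$ meets $S(K)$. Then there are $\lambda\in P(K)$, pairwise disjoint finite
index sets $I_k$ for $k\in\N$, and, for $i\in I_k$, open sets $U_i\subseteq O$ and continuous functions
$\varphi_i:K\to[0,1]$ vanishing outside $U_i$, such that for every $k\in\N$:
\begin{enumerate}
\item[(T1)] The sets $U_i$ for $i\in I_k$ are pairwise disjoint, and the numbers $w_i=\lambda(U_i)$ are positive
and satisfy $\sum_{i\in I_k}w_i=1$.
\item[(T2)] For every $j\in I_{k+1}$ there is $i\in I_k$ such that $\varphi_i=1$ on $U_j$.
\end{enumerate}
Moreover, the sets $P_k=\{\sigma\in P(K):\sigma(U_i)=w_i\text{ for all }i\in I_k\}$ satisfy:
\begin{enumerate}
\item[(T3)] $P_{k+1}\subseteq P_k$. If $\sigma\in P_{k+1}$ and $i\in I_k$, then $\varphi_i=\chi_{U_i}$
$\sigma$-almost everywhere.
\item[(T4)] $\lim_{k}\sup_{\sigma\in P_k}|\sigma(f)-\lambda(f)|=0$ for every $f\in C(K)$.
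\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\nu\in P_\delta(K)$ and a continuous $u\geq0$ vanishing outside $O$ with $\nu(u)>0$.
Let $\pi:K\to Z$ be given by Lemma \ref{determined}. As $u$ factors through $\pi$, there is an open
$O'\subseteq Z$ with $\pi^{-1}[O']\subseteq O$ and $\pi_*\nu(O')>0$.

The space $Z$ has a countable base of sets with $\pi_*\nu$-null boundaries. Removing these boundaries leaves a
zero-dimensional Borel set of full measure. By regularity, there is a compact zero-dimensional $B\subseteq O'$ of positive
measure. After passing to the support, all nonempty relatively open subsets of $B$ have positive measure.
Let $\lambda$ be the normalized restriction of $\nu$ to $\pi^{-1}[B]$.

Take successively refining partitions $\{B_i:i\in I_k\}$ of $B$ into nonempty relatively clopen sets of diameter less than
$1/k$. By recursion on $k$, choose for $i\in I_k$ pairwise disjoint open sets $N_i$ of diameter less than $1/k$ with
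$B_i\subseteq N_i\subseteq O'$, and continuous functions $\eta_i:Z\to[0,1]$ which vanish outside $N_i$ and equal $1$ on a neighborhood of $B_i$.
We can arrange that $\eta_i=1$ on $N_j$ whenever $i\in I_k$, $j\in I_{k+1}$ and $B_j\subseteq B_i$.
Put $U_i=\pi^{-1}[N_i]$ and $\varphi_i=\eta_i\circ\pi$. Then (T1) and (T2) hold. They imply (T3), because elements of
$P_{k+1}$ are concentrated on $\bigcup_{j\in I_{k+1}}U_j$.

If $\sigma_k\in P_k$ for $k\in\N$, then $\pi_*\sigma_k\to\pi_*\lambda$ by the bound on the diameters.
By the choice of $\pi$, the only cluster point of $(\sigma_k)$ is $\lambda$. This gives (T4).
\end{proof}

Note that each $P_k$ contains $\lambda$ and is closed under countable convex combinations.

\section{A collar in the cone of positive measures}

In this section we show that $M^+(K)$ is homeomorphic to the set obtained by cutting off its vertex.
The homeomorphism only adds mass, and it does so inside a prescribed open set.

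\begin{proposition}\label{collar}
Suppose that an open set $O\subseteq K$ meets $S(K)$, and that $\varphi:K\to[0,1]$ is continuous and equal to $1$ on $O$.
Put $m(\mu)=\mu(\varphi)$. There is a homeomorphism
$$\Phi:M^+(K)\longrightarrow N=\{\mu\in M^+(K): m(\mu)\geq1\}$$
such that for every $\mu\in M^+(K)$:
\begin{enumerate}
\item[(a)] $\Phi(\mu)-\mu$ is a nonnegative measure concentrated on $O$,
\item[(b)] $\Phi(\mu)=\mu$ if $m(\mu)\geq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix the objects of Lemma \ref{tree}. Let $\theta(t)=\min\{1,(2-t)^+\}$. For $\mu\in M^+(K)$ define
$$\ell_k(\mu)=\min_{i\in I_k}\frac{\mu(\varphi_i)}{w_i}\quad(k\in\N),$$
$$G_k(\mu)=m(\mu)-\theta(m(\mu))\sum_{1\leq j\leq k}2^{-j}\ell_j(\mu)\quad(0\leq k\leq\infty).$$
In particular $G_0=m$. We have $0\leq\ell_k(\mu)\leq\sum_{i\in I_k}\mu(\varphi_i)\leq m(\mu)$, and $t\theta(t)\leq1$ for $t\geq0$.
Hence all the functions $G_k$ are continuous and nonnegative, they decrease with $k$, and
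\begin{equation}\label{close}
0\leq G_k-G_\infty\leq2^{-k}.
\end{equation}
All of them agree with $m$ on $\{m\geq2\}$.

We record how these functions change when mass is added. Let $s\geq0$. By (T3),
\begin{equation}\label{shift}
m(\mu+s\sigma)=m(\mu)+s,\quad \ell_j(\mu+s\sigma)=\ell_j(\mu)+s\quad\text{for }\sigma\in P_{k+1},\ 1\leq j\leq k.
\end{equation}
If only $\sigma\in P_k$, the first equality still holds, and the second holds with $\leq$ in place of $=$.
Since $\theta$ is nonincreasing, we obtain for $\sigma\in P_k$ and $0\leq j\leq k$ that
\begin{equation}\label{growth}
G_j(\mu+s\sigma)-G_j(\mu)\geq s\bigl(1-(1-2^{-j})\,\theta(m(\mu)+s)\bigr)\geq2^{-j}s.
\end{equation}

The plan is as follows. We construct bijections $H_k$ of $M^+(K)$ which carry $G_{k-1}$ to $G_k$.
The limit function $G_\infty$, unlike each $G_k$, is constant in the direction of $\lambda$ as long as $m\leq1$.
Collapsing the corresponding segments will turn the infinite composition of the $H_k$ into the required homeomorphism.

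\medskip
\noindent\emph{Step 1. For each $k\in\N$ there is a continuous bijection $H_k$ of $M^+(K)$ such that
$G_k\circ H_k=G_{k-1}$ and, for every $\mu$,
\begin{equation}\label{form}
H_k(\mu)=\exp\Bigl(\sum_{i\in I_k}t_i\varphi_i\Bigr)\mu=\mu+s\sigma
\end{equation}
for some $t_i\geq0$, $s\geq0$ and $\sigma\in P_k$. If $s=0$, all $t_i$ are taken to be $0$.}

Let $D=\{\mu:\ell_k(\mu)>0\}$. For $\mu\in D$ and $i\in I_k$, the map $t\mapsto\mu(e^{t\varphi_i}-1)$ is an increasing
homeomorphism from $\R$ onto $(-\mu(\{\varphi_i>0\}),\infty)$. Put
$$b(\mu)=\min_{i\in I_k}\mu(\{\varphi_i>0\})/w_i>0.$$
For $s>-b(\mu)$ let $t_i$ be the solution of $\mu(e^{t_i\varphi_i}-1)=sw_i$, and define
$$T_s\mu=\exp\Bigl(\sum_{i\in I_k}t_i\varphi_i\Bigr)\mu=\mu+\sum_{i\in I_k}(e^{t_i\varphi_i}-1)\mu.$$
The second equality holds because the sets $U_i$ are disjoint. Then $T_s\mu\in D$ and $T_s\mu=\mu+s\sigma$ for some $\sigma\in P_k$.
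Also $b(T_s\mu)=b(\mu)+s$, and $T_{s'}T_s\mu=T_{s+s'}\mu$ by the uniqueness of the numbers $t_i$.
So $D$ is partitioned into the norm-continuous curves $s\mapsto T_s\mu$, $s>-b(\mu)$.

By \eqref{growth}, both $G_{k-1}$ and $G_k$ strictly increase to infinity along each curve.
As $s$ decreases to $-b(\mu)$, some $t_i$ tends to $-\infty$. For this $i$ we have
$(T_s\mu)(\varphi_i)=\mu(\varphi_ie^{t_i\varphi_i})\to0$. Therefore
$$G_{k-1}-G_k=2^{-k}\theta(m)\ell_k$$
tends to $0$ at the lower end of the curve. Thus $G_{k-1}$ and $G_k$ map the curve bijectively onto the
same open half-line. Define $H_k$ on each curve as the unique bijection of that curve satisfying
$G_k\circ H_k=G_{k-1}$. Outside $D$, where $G_k=G_{k-1}$, let $H_k$ be the identity.

Since $G_k\leq G_{k-1}$, for $\mu\in D$ we have $H_k(\mu)=T_s\mu$ with $s=s(\mu)\geq0$. This gives \eqref{form}.
By \eqref{growth},
$$2^{-k}s\leq G_k(T_s\mu)-G_k(\mu)=G_{k-1}(\mu)-G_k(\mu)\leq2^{-k}\ell_k(\mu).$$
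So $\|H_k(\mu)-\mu\|\leq\ell_k(\mu)$, and $H_k$ is continuous at each point outside $D$.
For the open set $D$, recall that the solution of an equation which is jointly continuous and strictly monotone in the unknown
depends continuously on the parameters. This applies first to $t_i$ as a function of $(\mu,s)\in D\times[0,\infty)$,
so that $(\mu,s)\mapsto T_s\mu$ is continuous there. It then applies to $s(\mu)$. Hence $H_k$ is continuous.

\medskip
\noindent\emph{Step 2. Definition of $\Phi$.}

For $\mu\in M^+(K)$ put $\mu_0=\mu$ and $\mu_k=H_k(\mu_{k-1})$. Write $\mu_k=\mu_{k-1}+s_k\sigma_k$ as in \eqref{form}.
Then
\begin{equation}\label{level}
G_k(\mu_k)=m(\mu)\quad\text{for all }k\geq0.
\end{equation}
If $m(\mu)\geq2$, then all $s_k$ vanish. If $m(\mu)<2$, then $m(\mu_k)<2$ for all $k$, since otherwise
$G_k(\mu_k)=m(\mu_k)\geq2$. In both cases $\sum_ks_k\leq2$. So $\mu_k$ converges in norm to a measure
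$\mu_\infty$, and $G_\infty(\mu_\infty)=m(\mu)$ by \eqref{close} and \eqref{level}.

Consider the retraction $\rho:M^+(K)\to N$ given by
$$\rho(\nu)=\nu+(1-m(\nu))^+\lambda.$$
As $\theta=1$ on $[0,1]$ and $\sum_{j\geq1}2^{-j}=1$, formula \eqref{shift} yields $G_\infty\circ\rho=G_\infty$.
Define $\Phi(\mu)=\rho(\mu_\infty)$. Conditions (a) and (b) hold, and
\begin{equation}\label{inv}
G_\infty(\Phi(\mu))=m(\mu).
\end{equation}
For each $k\geq0$ we can write
\begin{equation}\label{tail}
\Phi(\mu)=\mu_k+a_k\tau_k,\quad\text{where }\tau_k\in P_{k+1},\quad a_k=m(\Phi(\mu))-m(\mu_k)\in[0,2].
\end{equation}
Note that $s_k=a_{k-1}-a_k$ and $\Phi(\mu)=\mu_\infty+(\lim_ka_k)\lambda$.

\medskip
\noindent\emph{Step 3. $\Phi$ is continuous.}

The maps $\Phi_k(\mu)=\rho(\mu_k)$ are continuous. Put
$$b_k=m(\Phi(\mu))-m(\Phi_k(\mu))=\max\{1,m(\mu_\infty)\}-\max\{1,m(\mu_k)\}\in[0,1].$$
Then $\mu_k+a_k\lambda=\Phi_k(\mu)+b_k\lambda$, so
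\begin{equation}\label{diff}
\Phi(\mu)-\Phi_k(\mu)=a_k(\tau_k-\lambda)+b_k\lambda.
\end{equation}
By \eqref{shift} and \eqref{tail}, the function $G_k$ takes the same value at $\Phi(\mu)$ and at $\Phi_k(\mu)+b_k\lambda$.
As $m(\Phi_k(\mu))\geq1$, we have $\theta(m(\Phi_k(\mu))+b_k)\leq1-b_k$. Therefore \eqref{growth} and \eqref{level} give
$$G_k(\Phi(\mu))\geq G_k(\Phi_k(\mu))+b_k^2\geq G_k(\mu_k)+b_k^2=m(\mu)+b_k^2.$$
On the other hand $G_k(\Phi(\mu))\leq m(\mu)+2^{-k}$ by \eqref{close} and \eqref{inv}. Hence $b_k\leq2^{-k/2}$.
Now \eqref{diff} and (T4) show that
\begin{equation}\label{uniform}
\lim_k\ \sup_{\mu\in M^+(K)}|\Phi(\mu)(f)-\Phi_k(\mu)(f)|=0\quad\text{for every }f\in C(K).
\end{equation}
So $\Phi$ is continuous.

\medskip
\noindent\emph{Step 4. $\Phi$ maps onto $N$.}

Let $\nu\in N$. For each $k$ choose $\mu^k$ with $(H_k\circ\dots\circ H_1)(\mu^k)=\nu$. Then $0\leq\mu^k\leq\nu$ and
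$\Phi_k(\mu^k)=\nu$. By \eqref{uniform} we have $\Phi(\mu^k)\to\nu$. The bounded sequence $(\mu^k)$ has a cluster point, and
$\Phi$ maps this point to $\nu$.

\medskip
\noindent\emph{Step 5. $\Phi$ is injective.}

Suppose that $\Phi(\mu)=\Phi(\mu')=\nu$, and mark by primes the objects associated with $\mu'$.
By \eqref{inv} we have $m(\mu)=m(\mu')$, and so $G_k(\mu_k)=G_k(\mu_k')$ for all $k$.

Fix $k\geq 0$ and assume, by symmetry, that $a_k\geq a_k'$. By \eqref{shift} and \eqref{tail}, each of the functions $m,\ell_1,\dots,\ell_k$
takes the same value at $\mu_k'$ and at $\mu_k+(a_k-a_k')\lambda$, namely its value at $\nu$ minus $a_k'$.
So \eqref{growth} gives $G_k(\mu_k')\geq G_k(\mu_k)+2^{-k}(a_k-a_k')$. Hence $a_k=a_k'$ for all $k$.
It follows that $s_k=s_k'$ for all $k\in\N$, and that $\mu_\infty=\mu_\infty'$.

Write $\mu_k=g_k\mu_{k-1}$ with $g_k=\exp(\sum_{i\in I_k}t_i\varphi_i)$ as in \eqref{form}. We claim that $g_k=g_k'$.
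If $s_k=0$, both functions equal $1$. If $s_k>0$, then $t_i$ is the unique solution of
$$\mu_k(1-e^{-t\varphi_i})=s_kw_i,$$
whose left-hand side is strictly increasing in $t$. By \eqref{tail} and (T3), this left-hand side equals
$$\nu(1-e^{-t\varphi_i})-a_kw_i(1-e^{-t}).$$
So $t_i$ and $t_i'$ solve the same equation, which proves the claim.

We conclude that $\mu_k-\mu_k'=g_1\cdots g_k(\mu-\mu')$. Since all $g_j\geq1$,
$$\|\mu-\mu'\|\leq\|\mu_k-\mu_k'\|\longrightarrow\|\mu_\infty-\mu_\infty'\|=0.$$

\medskip
Finally, $\|\Phi(\mu)\|\geq\|\mu\|$, so preimages of compact sets under $\Phi$ are compact. A continuous bijection
onto a locally compact Hausdorff space with this property is a homeomorphism.
\end{proof}

The following consequence is not needed later. It complements the results of \cite{kalenda} on cones and products,
and shows that some $G_\delta$-point is indispensable in Proposition \ref{collar}.

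\begin{corollary}
Let $K$ be a nonempty compact space. The cone over $P(K)$ is homeomorphic to $P(K)\times[0,1]$ if and only if $P(K)$ has a $G_\delta$-point.
\end{corollary}

\begin{proof}
If $P_\delta(K)\neq\emptyset$, apply Proposition \ref{collar} with $O=K$ and $\varphi=1$. It maps the cone
$\{\mu\in M^+(K):\|\mu\|\leq2\}$ onto $\{\mu\in M^+(K):1\leq\|\mu\|\leq2\}$. Conversely, the vertex of the cone is a
$G_\delta$-point, and the first coordinate of a $G_\delta$-point of $P(K)\times[0,1]$ belongs to $P_\delta(K)$.
\end{proof}

\section{Moving a single measure}

Here we show that, inside a convex open set, any measure can be moved arbitrarily close to any $G_\delta$-point
(Proposition \ref{dense}). We first enlarge its support, by adding a collar at one place and removing it at another.
Then we redistribute the mass.

\begin{lemma}\label{enlarge}
Suppose that $S(K)$ is infinite, $W\subseteq P(K)$ is open and $\mu\in W$. Let $O,O_1,\dots,O_n$, where $n\geq0$, be open subsets of $K$
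such that $O$ meets $S(K)$ and $\mu(O_i)>0$ for all $i$. Then there is $h\in\HH(W)$ such that $h(\mu)$
is positive on each of the sets $O,O_1,\dots,O_n$.
\end{lemma}

\begin{proof}
We may assume that $\mu(O)=0$. As in \eqref{nbhd}, choose $0<\delta<1$ and $f_1,\dots,f_r\in C(K)$ with $\|f_j\|\leq1$ and
$\mu(f_j)=0$ such that
$$\{\nu\in P(K):|\nu(f_j)|\leq3\delta\text{ for all }j\}\subseteq W.$$
Let $\eta=\min\{\delta/3,\mu(O_1),\dots,\mu(O_n)\}$. Take $p\in O\cap S(K)$. Since $S(K)$ is infinite, there is
$q\in S(K)\setminus\{p\}$ with $\mu(\{q\})<\eta$. Then $\mu(\{p,q\})<\eta$. So there are disjoint open sets $A$ and $A'$ with
$p\in A\subseteq O$ and $q\in A'$, and a continuous $\varphi:K\to[0,1]$ equal to $1$ on $A\cup A'$ with $\mu(\varphi)<\eta$.

Apply Proposition \ref{collar} to $(A,\varphi)$ and to $(A',\varphi)$. We get homeomorphisms $\Phi$ and $\Phi'$ with the same range.
The homeomorphism $\Psi=(\Phi')^{-1}\circ\Phi$ of $M^+(K)$ has the following properties for every $\nu\in M^+(K)$:
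\begin{enumerate}
\item $\Psi(\nu)-\nu$ is concentrated on $A\cup A'$.
\item $\Psi(\nu)=\nu$ if $\nu(\varphi)\geq2$, and $\|\Psi(\nu)-\nu\|\leq4$ in any case.
\item $\Psi(\nu)\geq\nu$ outside $A'$, and $\Psi(\nu)(A)>0$ if $\nu(\varphi)<1$.
\end{enumerate}
For the bound in (2), note that $\Psi$ preserves the set $\{\nu:\nu(\varphi)<2\}$, whose elements have mass less than $2$ on $A\cup A'$.
For (3), note that $\Psi(\nu)$ agrees with $\Phi(\nu)$ outside $A'$, and that $\Phi(\nu)\neq\nu$ if $\nu(\varphi)<1$.
Properties (1) and (2) hold for $\Psi^{-1}$ as well.

Now we localize $\Psi$. Put $\psi=1-\varphi$ and, for $\nu\in M^+(K)$,
$$\varepsilon(\nu)=\Bigl(\delta\,\nu(\psi)-\max_{j\leq r}|\nu(\psi f_j)|\Bigr)^+,\qquad
\Xi(\nu)=\begin{cases}\varepsilon(\nu)\,\Psi\bigl(\nu/\varepsilon(\nu)\bigr)&\text{if }\varepsilon(\nu)>0,\\
\nu&\text{if }\varepsilon(\nu)=0.\end{cases}$$
The map $\Xi$ is continuous, since $\|\Xi(\nu)-\nu\|\leq4\varepsilon(\nu)$. As $\psi$ vanishes on $A\cup A'$, property (1) gives
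$\varepsilon\circ\Xi=\varepsilon$. Hence the same formula with $\Psi^{-1}$ in place of $\Psi$ defines a continuous inverse of $\Xi$.
Moreover $\Xi(t\nu)=t\,\Xi(\nu)$ for $t\geq0$. It follows that $h(\nu)=\Xi(\nu)/\|\Xi(\nu)\|$ is a homeomorphism of $P(K)$.

If $\nu\in P(K)$ and $h(\nu)\neq\nu$, then $\varepsilon(\nu)>0$ and $\nu(\varphi)<2\varepsilon(\nu)\leq2\delta$. So
$$|\nu(f_j)|\leq|\nu(\psi f_j)|+\nu(\varphi)\leq3\delta$$
for all $j$, and $\nu\in W$. Thus $h\in\HH(W)$.

Finally $|\mu(\psi f_j)|=|\mu(\varphi f_j)|\leq\mu(\varphi)$, and so $\varepsilon(\mu)\geq\delta-2\mu(\varphi)>\mu(\varphi)$.
By (3) we get $\Xi(\mu)(A)>0$ and $\Xi(\mu)(O_i)\geq\mu(O_i)-\mu(\varphi)>0$ for all $i$.
\end{proof}

\begin{lemma}\label{multiply}
Suppose that $W\subseteq P(K)$ is open and convex, $g\in C(K)$ is strictly positive, and both $\mu$ and $g\mu$ belong to $W$.
Then $h(\mu)=g\mu$ for some $h\in\HH(W)$.
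\end{lemma}

\begin{proof}
First we prove a local statement: for every $\nu\in W$, the measure $e^u\nu/\nu(e^u)$ lies in the $\HH(W)$-orbit of $\nu$
whenever $u\in C(K)$ has sufficiently small norm.

Take a neighborhood of $\nu$ of the form \eqref{nbhd} inside $W$, and let $\|u\|<\delta/2$. For $\sigma\in P(K)$ and $t\in\R$ put
$$\tau(\sigma)=\Bigl(1-\delta^{-1}\max_{j\leq r}|\sigma(f_j)|\Bigr)^+,\qquad R_t\sigma=\frac{e^{tu}\sigma}{\sigma(e^{tu})}.$$
Then $(R_t)_{t\in\R}$ is a continuous flow on $P(K)$, and
$$\Bigl|\frac{d}{dt}(R_t\sigma)(f_j)\Bigr|=\bigl|(R_t\sigma)(uf_j)-(R_t\sigma)(u)\,(R_t\sigma)(f_j)\bigr|\leq2\|u\|.$$
So $t\mapsto\tau(R_{-t}\sigma)$ is a contraction of $\R$ for each $\sigma$. Define $h(\sigma)=R_{\tau(\sigma)}\sigma$.
We have $h(\sigma')=\sigma$ exactly when $\sigma'=R_{-t}\sigma$ for a fixed point $t$ of this contraction. Hence $h$ is a continuous
bijection of the compact space $P(K)$. It belongs to $\HH(W)$ and sends $\nu$ to $R_1\nu$, as required.

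Now consider the measures $\mu^t=(1-t+tg)\mu\in W$ for $t\in[0,1]$. For a fixed $t$ we have $\mu^{t'}=e^u\mu^t$, where $\|u\|\to0$ as $t'\to t$.
So each orbit of $\HH(W)$ corresponds to an open set of parameters $t$. As $[0,1]$ is connected, $\mu^0$ and $\mu^1$ lie in the same orbit.
\end{proof}

\begin{proposition}\label{dense}
Suppose that $S(K)$ is infinite, $W\subseteq P(K)$ is open and convex, $\mu\in W$ and $\nu\in W\cap P_\delta(K)$.
Then $\nu$ belongs to the closure of $\{h(\mu):h\in\HH(W)\}$.
\end{proposition}

\begin{proof}
Let $V\subseteq W$ be an open neighborhood of $\nu$. It contains a convex combination $\sum_{i\leq n}c_i\delta_{x_i}$ with all $x_i$
in the support of $\nu$, and hence in $S(K)$. Choose open sets $O_i\ni x_i$ such that $\sum_{i\leq n}c_i\sigma_i\in V$ whenever each
$\sigma_i\in P(K)$ is concentrated on $O_i$. Applying Lemma \ref{enlarge} $n$ times, we find $\mu'$ in the orbit of $\mu$ with
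$\mu'(O_i)>0$ for all $i$. Take continuous functions $g_i\geq0$ vanishing outside $O_i$ with $\mu'(g_i)=1$.
For small $\eta>0$, the strictly positive function $g=\eta+(1-\eta)\sum_{i\leq n}c_ig_i$ satisfies $g\mu'\in V$.
By Lemma \ref{multiply}, the measure $g\mu'$ lies in the orbit of $\mu$.
\end{proof}

\section{Constructing the homeomorphism}

It remains to pass from approximate to exact transitivity. This is done by a back-and-forth argument of a standard kind.
Since the corrections take place in neighborhoods shrinking to the two given points, no metric is needed for convergence.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{finite} the set $S(K)$ is infinite. Fix local bases $(B_n)_{n\in\N}$ at $\mu$ and $(C_n)_{n\in\N}$ at $\nu$.
We construct homeomorphisms $h_n$ of $P(K)$ and decreasing sequences of convex open sets $U_n\ni\mu$ and $V_n\ni\nu$.
We start with $h_0=\mathrm{id}$ and $U_0=V_0=W$. Writing $E_n=h_n^{-1}[V_n]$, we require for all $n\geq0$ that
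\begin{enumerate}
\item $U_{n+1}\subseteq B_{n+1}$ and $V_{n+1}\subseteq C_{n+1}$,
\item $\mu\in E_n\subseteq U_n$ and $U_{n+1}\subseteq E_n$,
\item $h_{n+1}=h_n$ outside $E_n$.
\end{enumerate}

Suppose that $h_n$, $U_n$ and $V_n$ are given, with $\mu\in E_n\subseteq U_n$. Choose a convex open $U_{n+1}$ with $\mu\in U_{n+1}\subseteq E_n\cap B_{n+1}$.
The point $h_n(\mu)\in V_n$ is a $G_\delta$-point. So Proposition \ref{dense} gives $\alpha\in\HH(V_n)$ with
$\alpha(\nu)\in h_n[U_{n+1}]$. Put $g=\alpha^{-1}\circ h_n$. Then $g=h_n$ outside $E_n$, and $g^{-1}(\nu)$ is a $G_\delta$-point lying in $U_{n+1}$.

Next choose a convex open $V_{n+1}$ with $\nu\in V_{n+1}\subseteq V_n\cap C_{n+1}\cap g[U_{n+1}]$.
Proposition \ref{dense} gives $\beta\in\HH(U_{n+1})$ with $\beta(\mu)\in g^{-1}[V_{n+1}]$. Put $h_{n+1}=g\circ\beta$.
Then $\mu\in E_{n+1}\subseteq U_{n+1}$, and $h_{n+1}=h_n$ outside $E_n$. This completes the recursion.

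The sets $E_n$ form a decreasing local base at $\mu$, and the sets $V_n$ form one at $\nu$. By (3), we have $h_k=h_n$ outside $E_n$ for all $k\geq n$.
So we can define $h$ by $h(\mu)=\nu$ and $h=h_n$ outside $E_n$. For each $n$, it maps $P(K)\setminus E_n$ bijectively onto $P(K)\setminus V_n$.
Hence $h$ is a bijection and $h[E_n]=V_n$, which gives continuity at $\mu$. Every other point has a neighborhood disjoint from some $E_n$,
and $h=h_n$ on this neighborhood. Thus $h$ is a continuous bijection of a compact space, and so a homeomorphism. It is the identity outside $E_0=W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-first}]
A homogeneous compact space with a $G_\delta$-point is first countable. Conversely, if $P(K)$ is first countable, then
$P_\delta(K)=P(K)$ is infinite-dimensional. So Theorem \ref{main} applies with $W=P(K)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-helly}]
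Let $K=[0,1]\times\{0,1\}$ with the topology of the lexicographic order. The sets $K_t=\{x\in K:x\leq(t,0)\}$ for $t\in[0,1]$ form
a strictly increasing chain of nonempty proper clopen sets, which generates the algebra of clopen subsets of $K$.
Radon probabilities on $K$ correspond to finitely additive probabilities on this algebra. Hence the map sending $\mu$ to the function
$t\mapsto\mu(K_t)$ is an affine homeomorphism from $P(K)$ onto $\He$.

Each $F\in\He$ is determined in $\He$ by its values at the rationals and at its countably many points of discontinuity.
So $\He$ is first countable, and Theorem \ref{main} applies to all its points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ind}]
Plebanek proved in \cite{plebanek} that it is consistent that every Radon probability $\mu$ on a first countable compact space is
uniformly regular. This means that there is a countable family $\mathcal Z$ of zero sets such that
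$\mu(U)=\sup\{\mu(Z):Z\in\mathcal Z,\ Z\subseteq U\}$ for every open $U$. Such a measure is a $G_\delta$-point of $P(K)$
(cf.\ \cite{pol}), being the only element of the $G_\delta$-set $\{\sigma\in P(K):\sigma(Z)\geq\mu(Z)\text{ for all }Z\in\mathcal Z\}$.
So in that model $P(K)$ is homogeneous for every infinite first countable compact $K$, by Corollary \ref{cor-first}.

On the other hand, under the continuum hypothesis there is a first countable compact $K$ with a measure $\mu\in P(K)$ such that $L_1(\mu)$ is nonseparable
(see \cite{kvm}). By Lemma \ref{determined}, this $\mu$ is not a $G_\delta$-point of $P(K)$, while all Dirac measures are. So $P(K)$ is not homogeneous.
\end{proof}

\section{A nonhomogeneous convex set}

In this section we prove Theorem \ref{counter}. As in Shchepin's spectral method (\cite{shchepin}, cf.\ \cite{fiber}), we examine the fibers
of maps onto metrizable quotients. The fiber through a given $G_\delta$-point is eventually trivial, so we look at the fibers
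through nearby points instead.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $X$ consist of all triples $(F,F',v)\in\He\times\He\times[0,1]$ such that
$$F(s)\leq F'(t)\ \text{ and }\ F'(s)\leq F(t)\quad\text{for all }s<t,$$
$$|F(t)-F'(t)|\leq v\quad\text{for all }t.$$
This set is compact and convex. It is infinite-dimensional, as it contains $(F,F,0)$ for all $F\in\He$.
It embeds affinely and homeomorphically into $\He$: send $(F,F',v)$ to the function equal to $F(3t)/3$ on $[0,\frac13]$, to $(1+v)/3$ on $(\frac13,\frac23)$, and to
$(2+F'(3t-2))/3$ on $[\frac23,1]$.

Let $M\subseteq[0,1]$ be a countable set containing $\Q\cap[0,1]$. Call two points of $X$ $M$-equivalent if they have the same last coordinate and their
first two coordinates agree on $M$. If $(F,F',v)\in X$, then $F$ and $F'$ have the same one-sided limits, and these limits are determined by the values on $M$.
At the points $t\notin M$, the values may be changed independently of one another between these limits, subject only to the bound given by $v$.
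So the $M$-class of $(F,F',v)$ is naturally homeomorphic to $\prod_{t\in[0,1]\setminus M}D_t$, where
$$D_t=\{(a,b)\in[F(t-),F(t+)]^2:|a-b|\leq v\}.$$
The set $D_t$ is a point if $F$ is continuous at $t$. Otherwise it is a segment if $v=0$, and a two-dimensional convex set if $v>0$.

Fix $1\leq n\leq\omega$. Write the points of $X^n$ as $(F_i,F_i',v_i)_{i<n}$, and define $M$-equivalence on $X^n$ coordinatewise.
An $M$-class in $X^n$ is a product of sets of the form $D_t$. It contains a square unless it is a point or exactly one factor is nontrivial and this factor is a segment.
We obtain:
\begin{enumerate}
\item[($*$)] If an $M$-class in $X^n$ is an arc, then there is an index $i$ with $v_i=0$ on this class such that any two distinct points of the class differ in the $i$-th coordinate
and in no other.
\end{enumerate}

Let $h$ be a homeomorphism of $X^n$. By the Stone--Weierstrass theorem, each continuous real function on $X^n$ is constant on $M$-classes for some countable $M$.
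So we can choose countable sets $\Q\cap[0,1]=M_0\subseteq M_1\subseteq\cdots$ such that the compositions of $h$ and of $h^{-1}$ with the coordinate functions
$v_i$, $F_i(t)$ and $F_i'(t)$, for $i<n$ and $t\in M_k$, are constant on $M_{k+1}$-classes. Put $M=\bigcup_kM_k$. Then $h$ and $h^{-1}$ preserve $M$-equivalence, so
$h$ maps each $M$-class onto an $M$-class.

Choose $t\in[0,1]\setminus M$. For $a,b\in[0,1]$ let $F_{a,b}\in\He$ be equal to $0$ on $[0,t)$, to $ab$ at $t$, and to $a$ on $(t,1]$.
Let $p_{a,b}\in X^n$ have initial coordinate $(F_{a,b},F_{a,b},0)$ and all other coordinates $(0,0,0)$.
For $a>0$, the set $J_a=\{p_{a,b}:b\in[0,1]\}$ is an $M$-class and an arc. Hence so is $h[J_a]$. By ($*$), the points
$h(p_{a,0})$ and $h(p_{a,1})$ differ in exactly one coordinate $i(a)$, and $v_{i(a)}(h(p_{a,0}))=0$.

For each $i$, the set of $a\in(0,1]$ such that $h(p_{a,0})$ and $h(p_{a,1})$ differ in the $i$-th coordinate is open. By connectedness,
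$i(a)$ has a constant value $i$. Letting $a\to0$, we get $v_i(h(p_{0,0}))=0$.
All coordinates of $p_{0,0}$ equal $(0,0,0)$, so this point does not depend on $h$ or $t$.
We conclude that no homeomorphism of $X^n$ sends it to the point all of whose coordinates equal $(0,0,1)$.
\end{proof}

\end{document}
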